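\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator*{\Ev}{\mathbb{E}}
\newcommand{\dif}{\,\mathrm{d}}

\title{Six Candidates Suffice, by Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An election may have no candidate who withstands every challenger in a majority vote, but it always has a small committee that does. Charikar, Lassota, Ramakrishnan, Vetta, and Wang proved that whenever $\frac{\alpha}{1-\ln\alpha}\ge\frac{2}{k+1}$, one can choose $k$ candidates so that each challenger is ranked above all of them by less than an $\alpha$ fraction of the voters. For $\alpha=\frac12$, six candidates are enough. They used the minimax theorem and asked for a more elementary argument. Later proofs lower six to five, but rely on the fixed-point theorem of Kakutani or of Brouwer.

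We prove their theorem, for all $k$ and $\alpha$, in about a page and with none of these tools. We sample the committee from a lottery that minimizes an explicit convex function. The one property we need from this lottery follows by deleting a candidate and applying induction.
\end{abstract}

\section{Introduction}

Majority rule can reject every possible winner. If three voters have the rankings $a\succ b\succ c$, $b\succ c\succ a$, and $c\succ a\succ b$, then whoever is elected, two of the voters agree on someone better. This is Condorcet's paradox. In this example a second winner removes the difficulty, since only one voter ranks $c$ above both $a$ and $b$. Elkind, Lang, and Saffidine \cite{ELS15} asked how many winners are needed in general.

\begin{question}[\cite{ELS15}]\label{q:main}
Call a committee \emph{$\alpha$-undominated} if each outside candidate is ranked above the whole committee by less than an $\alpha$ fraction of the voters. Given $\alpha\in(0,1]$, how large must $k$ be for every election to have such a committee with at most $k$ members?
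\end{question}

A $\frac12$-undominated committee is called a \emph{Condorcet winning set}. Some elections have none with fewer than three members \cite{ELS15}.

\subsection{Our Contributions}

We give an elementary proof of the following answer to Question~\ref{q:main}, which is the main theorem of Charikar, Lassota, Ramakrishnan, Vetta, and Wang.

\begin{theorem}[{\cite[Theorem 1]{CLR25}}]\label{thm:main}
Let $k\ge1$ be an integer and let $\alpha\in(0,1]$ satisfy $\frac{\alpha}{1-\ln\alpha}\ge\frac{2}{k+1}$. Every election has an $\alpha$-undominated committee with at most $k$ members.
\end{theorem}

Since $4(1+\ln2)<7$, the theorem applies with $\alpha=\frac12$ and $k=6$. A different choice of parameters in our proof also gives the sharper form of the result in \cite{CLR25} (Section~\ref{sec:sharper}).

The authors of \cite[Section 5]{CLR25} ask for a proof more elementary than their minimax argument, even for $k=2$ and $\alpha=0.99$. The later proofs that we know of all use stronger tools (Table~\ref{tab:proofs}). Beyond averaging and one-variable calculus, ours needs only the fact that a continuous function on a simplex attains its minimum.

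\begin{table}[ht]
\centering
\begin{tabular}{llc}
\hline
Proof & Existence theorem used & Committee size at $\alpha=\frac12$\\
\hline
\cite{CLR25} & convex--concave minimax theorem & 6\\
\cite{SNL26,CRW26} & Kakutani's fixed-point theorem & 5\\
\cite{Ram26} & Brouwer's fixed-point theorem & 5\\
This paper & extreme value theorem & 6\\
\hline
\end{tabular}
\caption{Each proof samples a committee from a lottery. They differ in how they find the lottery.}
\label{tab:proofs}
\end{table}

The simplest earlier proof that we know is Ramakrishnan's \cite{Ram26}. Our proof keeps its counting step and replaces Brouwer's theorem with a one-paragraph induction. It is simpler in the sense that it is complete as it stands, with no theorem of topology or duality behind it. A reader who takes Brouwer's theorem for granted will find Ramakrishnan's argument somewhat shorter. That argument also gives the better bound of five, which we do not recover.

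\subsection{Technical Overview}

Given a lottery $D$ over the candidates and a level $t$, let each voter mark a \emph{cutoff}: the candidate at which the probability mass, accumulated from the top of her ranking, reaches $t$. If she prefers a challenger to a committee, then either the challenger is above her cutoff or the whole committee is below it. For a committee of $k$ samples from $D$, the second event has probability at most $(1-t)^k$. The difficulty is to choose $D$ so that the first event is also rare, and this is where \cite{SNL26,CRW26,Ram26} use a fixed point. We avoid it in two steps.

\paragraph{Integrating over the level.}
The fraction of voters who place a candidate above their cutoff is neither continuous nor convex in $D$. Its integral over the levels $t\in(0,s]$ is both. We call this integral the candidate's \emph{score}. By averaging, every lottery gives \emph{some} candidate a score below $s^2/2$.

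\paragraph{Deleting a candidate.}
Take a lottery whose largest score is as small as possible, and delete a candidate whose score is below $s^2/2$. By induction, a second lottery puts all the remaining scores below $s^2/2$. A small step toward the second lottery would lower the largest score, unless \emph{every} score was already below $s^2/2$.

\subsection{Related Work}

\paragraph{Proofs by minimax.}
The plan of measuring candidates against a lottery and then sampling from it is due to Jiang, Munagala, and Wang \cite{JMW20}, who built on the stable lotteries of \cite{CJMW20}. It was refined in \cite{CLR25}, whose two-lemma outline we keep. Our score is their shifted ReLU activation function, and the statement of our Lemma~\ref{lem:score} is essentially a special case of their Lemma~1. Our proof dispenses with their game on pairs of candidates and voter coalitions, their ordering of committees, both of their applications of Jensen's inequality, and their reduction to integral $\alpha n$.

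\paragraph{Proofs by fixed points.}
Song, Nguyen, and Lin \cite{SNL26} obtained the threshold $\min_t\,(t+(1-t)^k)$ from an ordinal Lindahl equilibrium, and \cite{CRW26} derives it directly from Kakutani's theorem. Ramakrishnan's proof \cite{Ram26}, for which we follow the account in \cite[Section 2.1]{CN26}, assigns a challenger to each committee. It then uses Brouwer's theorem to find a lottery $D$ such that the challenger of $k$ samples from $D$ again has law $D$. We take the cutoffs, and the two cases they give, from these works. Song and Nguyen \cite{SN26} observed that uniformly random incomes lead to linear constraints, which parallels our integration over $t$. They obtain feasibility from Kakutani's theorem.

\paragraph{Induction in place of duality.}
Deleting a strategy and mixing in the solution of the smaller problem is a classical device, found in the proofs of the minimax theorem by Loomis \cite{Loo46} and Owen \cite{Owe67}. Abstractly, Lemma~\ref{lem:score} is an instance of the Knaster--Kuratowski--Mazurkiewicz lemma for convex sets, a case known to have elementary proofs \cite{GL91}. We do not invoke these results. Our contribution is to run the induction on the candidates of the election, and to combine it with integrated cutoffs so that nothing else is needed.

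\section{Preliminaries and Notation}

\paragraph{Elections.}
An election has a finite nonempty set $C$ of candidates and $n\ge1$ voters. Each voter $v$ has a strict linear order $\succ_v$ on $C$, and $a\succeq_v b$ means that $a\succ_v b$ or $a=b$. For a committee $S\subseteq C$, we write $a\succ_v S$ if $a\succ_v b$ for all $b\in S$. The symbols $\Pr_v$ and $\Ev_v$ refer to a uniformly random voter. Thus $S$ is $\alpha$-undominated exactly when $\Pr_v[a\succ_v S]<\alpha$ for all $a\in C$. Adding members preserves this property, so ``at most $k$'' can be replaced by ``exactly $k$'' whenever $|C|\ge k$.

\paragraph{Lotteries and cutoffs.}
A \emph{lottery} is a probability distribution $D$ on $C$. Given $D$, let
\[
\depth_v(a):=\sum_{b\,\succeq_v\,a}D(b).
\]
Depth is non-decreasing as we move down $v$'s ranking, and it ends at $1$. For $t\in(0,1]$, the \emph{cutoff} $c_v(t)$ is $v$'s favorite among the candidates of depth at least $t$. So $a\succ_v c_v(t)$ if and only if $\depth_v(a)<t$. We have
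\begin{equation}\label{eq:cutoff}
\Pr_{b\sim D}[\,b\succ_v c_v(t)\,]<t
\qquad\text{and}\qquad
\Pr_{b\sim D}[\,c_v(t)\succ_v b\,]\le1-t.
\end{equation}
Indeed, the first probability is the depth of the candidate just above the cutoff (or $0$ if there is none), and the second is $1$ minus the depth of the cutoff.

\section{Proof of Theorem~\ref{thm:main}}

Fix parameters $0\le x<s\le1$. Given a lottery $D$, define the \emph{score} of a candidate $a$ and the \emph{loss} of a committee $S$ by
\begin{align*}
\score_D(a)&:=\int_0^s\Pr_v[\,a\succ_v c_v(t)\,]\dif t
\;=\;\Ev_v\big[\max(0,\,s-\depth_v(a))\big],\\
\loss_D(S)&:=\int_x^s\Pr_v[\,c_v(t)\succ_v S\,]\dif t.
\end{align*}
Depth is linear in $D$, so each score is a continuous convex function of $D$.

\begin{lemma}[Small scores]\label{lem:score}
Some lottery $D$ has $\score_D(a)<s^2/2$ for every candidate $a$.
\end{lemma}

\begin{lemma}[Small loss]\label{lem:loss}
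For each lottery $D$, some committee $S$ with at most $k$ members has $\loss_D(S)\le\int_x^s(1-t)^k\dif t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemmas~\ref{lem:score} and~\ref{lem:loss}]
Take $D$ and $S$ from the lemmas, and let $a$ be any candidate. If $a\succ_v S$, then for each $t$ we have $a\succ_v c_v(t)$ or $c_v(t)\succ_v S$. Averaging over $v$ and integrating over $t\in(x,s]$ gives
\begin{equation}\label{eq:main}
(s-x)\Pr_v[a\succ_v S]\;\le\;\score_D(a)+\loss_D(S)\;<\;\frac{s^2}{2}+\int_x^s(1-t)^k\dif t.
\end{equation}
Choose $s=\alpha$ and $x=\frac{\ln(1/\alpha)}{k+1}$. The hypothesis of the theorem says that $x+\frac1{k+1}\le\frac\alpha2$, so in particular $0\le x<s$. Since $(1-x)^{k+1}\le e^{-(k+1)x}=\alpha$, the right side of \eqref{eq:main} is at most
\[
\frac{\alpha^2}{2}+\frac{\alpha}{k+1}\;\le\;\alpha(\alpha-x).
\]
Dividing by $\alpha-x$ gives $\Pr_v[a\succ_v S]<\alpha$.
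\end{proof}

\subsection{Lemma~\ref{lem:score}: Small Scores}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
We use induction on $|C|$. Choose a lottery $D$ that minimizes the continuous function $\max_a\score_D(a)$, and call the minimum $M$. By the first inequality in \eqref{eq:cutoff},
\[
\Ev_{b\sim D}[\score_D(b)]<\int_0^s t\dif t=\frac{s^2}{2},
\]
so some candidate $d$ has $\score_D(d)<s^2/2$. If $C=\{d\}$, we are done.

Otherwise, suppose that $M\ge s^2/2$. Delete $d$ from the election, and let $D'$ be the lottery given by induction. Restoring $d$ with probability zero changes no other candidate's depth, so $\score_{D'}(a)<s^2/2\le M$ for all $a\ne d$. Now consider the lottery $(1-\varepsilon)D+\varepsilon D'$ for a small $\varepsilon>0$. Every $a\ne d$ has score less than $M$ by convexity, and $d$ has score less than $M$ by continuity. This contradicts the choice of $D$. Hence $M<s^2/2$.
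\end{proof}

\subsection{Lemma~\ref{lem:loss}: Small Loss}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
Let $S$ be the set of candidates that appear in $k$ independent draws from $D$. For each $v$ and $t$, the second inequality in \eqref{eq:cutoff} gives $\Pr_S[c_v(t)\succ_v S]\le(1-t)^k$. So the expected loss is at most $\int_x^s(1-t)^k\dif t$, and some outcome has at most the expected loss.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The Sharper Bound}\label{sec:sharper}

In \cite{CLR25}, optimizing over activation functions gives a slight improvement on Theorem~\ref{thm:main}. That result also follows from \eqref{eq:main}.

\begin{theorem}[{\cite[Theorem 5]{CLR25}}]\label{thm:sharper}
Let $k\ge1$ be an integer, let $\tau\in[0,1]$, and put $\alpha=\tau^k-\tau+1$. If
\[
\frac{k}{k+1}\Big(\alpha^{\frac{k+1}{k}}-\tau^{k+1}\Big)\ge\frac{1-\tau^2}{2},
\]
then every election has an $\alpha$-undominated committee with at most $k$ members.
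\end{theorem}

\begin{proof}
If $\tau=1$, then $\alpha=1$, and any one voter's favorite candidate will do. Otherwise $q:=\alpha^{1/k}$ lies in $(\tau,1]$. With $s=1-\tau$ and $x=1-q$, inequality \eqref{eq:main} reads
\[
(q-\tau)\Pr_v[a\succ_v S]\;<\;R:=\frac{(1-\tau)^2}{2}+\frac{q^{k+1}-\tau^{k+1}}{k+1}.
\]
Since $\alpha(q-\tau)=q^{k+1}-\tau^{k+1}-\tau(1-\tau)$, we have
\[
\alpha(q-\tau)-R=\frac{k}{k+1}\big(q^{k+1}-\tau^{k+1}\big)-\frac{1-\tau^2}{2}\ge0.
\]
Hence $\Pr_v[a\succ_v S]<\alpha$.
\end{proof}

\section{Discussion}

\paragraph{Finding the lottery.}
The proof of Lemma~\ref{lem:score} shows that any lottery minimizing the largest score will do. Such a lottery solves a linear program with $O(n|C|)$ variables and constraints: minimize $M$ over lotteries $D$ and numbers $z_{v,a}\ge0$, subject to $z_{v,a}\ge s-\depth_v(a)$ and $\frac1n\sum_v z_{v,a}\le M$. By comparison, the lottery of \cite{Ram26} is a fixed point of a polynomial map of degree $k$.

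\paragraph{An elementary proof for five.}
The bound on $\Pr_v[a\succ_v S]$ in \eqref{eq:main} equals
\[
\frac{1}{s-x}\int_x^s\big(t+(1-t)^k\big)\dif t+\frac{x^2}{2(s-x)},
\]
whereas the fixed-point proofs achieve the minimum of $t+(1-t)^k$. The difference comes from integrating over $t$ to make the score convex. For $k=5$, Theorem~\ref{thm:sharper} gives $\alpha\approx0.526$ and the fixed-point proofs give $\alpha\approx0.465$. We do not know whether an argument as elementary as ours can bring this value down to $\frac12$.

\end{document}
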